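\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{array}

\newcommand{\Lg}{\mathfrak g}
\newcommand{\Ll}{\mathfrak l}
\newcommand{\La}{\mathfrak a}
\newcommand{\Lm}{\mathfrak m}
\newcommand{\Lz}{\mathfrak z}

\newcommand{\A}[1]{\mathbf{A}_{#1}}
\newcommand{\B}[1]{\mathbf{B}_{#1}}
\newcommand{\Ct}[1]{\mathbf{C}_{#1}}
\newcommand{\D}[1]{\mathbf{D}_{#1}}
\newcommand{\E}[1]{\mathbf{E}_{#1}}
\newcommand{\F}{\mathbf{F}_4}
\newcommand{\Gt}{\mathbf{G}_2}

\newcommand{\Pf}{{\em Proof}. }
\newcommand{\EPf}{\hfill$\square$\medskip}

\newcommand{\R}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\HH}{\mathbf H}

\newcommand{\cohom}[2]{\mathrm{cohom}(#1,#2)}
\newcommand{\homrk}[2]{\mathrm{homrk}(#1,#2)}
\newcommand{\princ}{\mathrm{princ}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\newcommand{\SU}[1]{\mathbf{SU}(#1)}
\newcommand{\SP}[1]{\mathbf{Sp}(#1)}
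\newcommand{\SO}[1]{\mathbf{SO}(#1)}
\newcommand{\Spin}[1]{\mathbf{Spin}(#1)}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[Homogeneity rank and weights]{Homogeneity rank and weights\\
of real representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gorodski and Podest\`a's classification of
the absolutely irreducible representations of compact Lie groups with
vanishing homogeneity rank, based on the fixed point spaces of tori.
\end{abstract}

\maketitle

\section{Introduction}

Let $(G,V)$ be an orthogonal representation of a compact Lie group,
with principal isotropy subgroup $G_\princ$ and cohomogeneity
$\cohom GV$. Write $b(K)=\dim K+\rk K$ for a compact Lie group $K$.
The \emph{homogeneity rank} of $(G,V)$ is
\begin{align*}
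\homrk GV &= \rk G-\rk G_\princ-\cohom GV\\
          &= b(G)-b(G_\princ)-\dim V.
\end{align*}
P\"uttmann~\cite{Pu} defined this number for arbitrary smooth actions,
motivated by an inequality of Bredon (\cite{B}, p.~194).

For a complex representation, it is zero exactly when the
representation is multiplicity-free (see~\cite{HW}), and the
irreducible representations of this kind were listed by
Kac~\cite{Kac}. The remaining irreducible representations are the
\emph{absolutely irreducible} ones, for which the complexification
$V^c$ is irreducible. They were treated by Gorodski and
Podest\`a~\cite{GP}, whose proof is the only one known to us. It
descends from $\mathbf{SO}(V)$ along chains of maximal subgroups, using
Dynkin's lists of such subgroups, a list of representations of low
degree from~\cite{K} and principal isotropy subgroups from~\cite{HH}.
It also requires the solution of several Diophantine equations and a
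final inspection of the subgroups of all the examples. The same method
was later applied to quaternionic projective spaces by Bedulli and
Gori~\cite{BG}.

In this paper we prove the classification without any of these steps.
Representations are identified when they have the same image, and
symmetric spaces are of compact type; $L/G$ is of \emph{inner type} if
$\rk L=\rk G$.

\begin{thm}[Gorodski--Podest\`a]\label{thm:main}
Let $(G,V)$ be an absolutely irreducible representation of a compact
connected Lie group. Then $\homrk GV=0$ if and only if $(G,V)$ is
orbit-equivalent to the isotropy representation of a non-Hermitian
symmetric space of inner type, or occurs in the following table.
\[\begin{array}{|c|c|c|c|}
\hline
G & V & \dim V & \cohom GV\\
\hline
\SP1\times\SP n,\ n\geq2 & S^3\CC^2\otimes_{\HH}\CC^{2n} & 8n & 3\\
\SO4\times\Spin7 & \R^4\otimes_{\R}\mathrm{(spin)} & 32 & 5\\
\SP1\times\Spin{11} & \CC^2\otimes_{\HH}\mathrm{(spin)} & 64 & 6\\
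\hline
\end{array}\]
\end{thm}

The new ingredient is that vanishing homogeneity rank passes from
$(G,V)$ to $(Z,V^S)$, where $S$ is any torus in $G$, $Z$ is its
centralizer and $V^S$ is its fixed point space. We use this in two
ways. Tori of corank at most one show that the weights of $V^c$ are
nonzero and have multiplicity one, which leaves few possibilities for
its tensor factors. Tori in the classical factors then replace those
factors by ones of degree at most six, and a single numerical
inequality completes the classification.

\section{Preliminaries}

Part~(a) of the next proposition is Corollary~1.2 in~\cite{Pu}. When
$S$ is a maximal torus, part~(b) is Bredon's inequality for linear
actions. The group $G$ need not be connected here.

\begin{prop}\label{prop:torus}
Let $(G,V)$ be an orthogonal representation of a compact Lie group.
\begin{enumerate}
\item[(a)] We have $\homrk GV\leq0$.
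\item[(b)] If $S\subset G$ is a torus with centralizer $Z$, then
\[ \homrk GV\leq\homrk Z{V^S}. \]
\end{enumerate}
\end{prop}

\Pf A nonzero $x\in V$ determines a $G_x$-invariant orthogonal
decomposition $V=\R x\oplus\Lg\cdot x\oplus N$. By the slice theorem,
$(G_x,\R x\oplus N)$ has the same cohomogeneity and principal isotropy
as $(G,V)$. Hence (compare Lemma~2.1 in~\cite{BG})
\begin{equation}\label{eq:slice}
\homrk GV=\homrk{G_x}N+\rk G-\rk G_x-1.
\end{equation}
We prove each part by induction on $\dim V$, for all groups at once.
The zero space has homogeneity rank zero.

(a) Take $x\neq0$ in an irreducible submodule for a maximal torus.
Such a submodule has dimension at most two, so $\rk G_x\geq\rk G-1$.
Then \eqref{eq:slice} gives $\homrk GV\leq\homrk{G_x}N\leq0$.

(b) If $V^S=0$, this is~(a). Otherwise take $x\neq0$ in $V^S$. Then
$S\subset G_x$, and $Z_x$ is the centralizer of $S$ in $G_x$. Every
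torus lies in a maximal one, so $\rk Z=\rk G$ and $\rk Z_x=\rk G_x$.
The surjection $\Lg\to\Lg\cdot x$ is $S$-equivariant, so
$(\Lg\cdot x)^S=\Lz\cdot x$ and $V^S=\R x\oplus\Lz\cdot x\oplus N^S$.
Applying~\eqref{eq:slice} to both $(G,V)$ and $(Z,V^S)$, we get
\[ \homrk GV-\homrk Z{V^S}=\homrk{G_x}N-\homrk{Z_x}{N^S}, \]
and the right hand side is nonpositive by induction. \EPf

Since $S$ acts trivially on $V^S$, the principal isotropy of $(Z,V^S)$
contains $S$. This gives the estimate on which everything else rests.
Its case $S=\{1\}$ is the dimension bound used in~\cite{GP}.

\begin{cor}\label{cor:bound}
If $\homrk GV=0$, then $\dim V^S\leq b(Z/S)$ for every torus
$S\subset G$ with centralizer $Z$.
\end{cor}

The \emph{height} of a weight of a semisimple group is the sum of its
coefficients in the basis of simple roots. A self-dual irreducible
complex representation is of real type if its highest weight has
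integral height, and of quaternionic type otherwise (\cite{Bo},
Ch.~VIII, \S7, no.~5).

\begin{lem}\label{lem:weights}
Let $(G,V)$ be an absolutely irreducible representation of a compact
connected semisimple Lie group with $\homrk GV=0$. Then every weight
of $V^c$ is nonzero and has multiplicity one.
\end{lem}

\Pf Corollary~\ref{cor:bound} applied to a maximal torus $T$ gives
$V^T=0$, so zero is not a weight.

Suppose that a weight is a multiple $c\alpha$ of a root. Using the
Weyl group, we may assume that $\alpha$ is simple. Since $V^c$ is of
real type, all its weights have integral height, so $c$ is an integer.
Then the $\alpha$-string of weights from $c\alpha$ to $-c\alpha$
contains zero, a contradiction.

Now let $\mu$ be any weight, and let $S\subset T$ be the identity
component of its kernel. We have just seen that no root is trivial on
$S$, so $Z=T$ and $\dim V^S\leq b(T/S)=2$. Both $\mu$ and $-\mu$ occur
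in $(V^S)^c$, so each occurs once. \EPf

Call a self-dual irreducible complex representation of degree $n\geq2$
\emph{standard} if its image is the whole of $\SO n$ or $\SP{n/2}$.
The next lemma can be read off from the known list of representations
with one-dimensional weight spaces (\cite{Se},~\S6; \cite{H},
Theorem~4.6.3). We give a direct proof.

\begin{lem}\label{lem:list}
Let $W$ be a nontrivial self-dual irreducible complex representation,
of degree $n$, of a compact connected simple Lie group $L$. Assume
that $W$ is not standard and that its weights have multiplicity one.
Then $n\geq4$, and either $b(L)<n$ or $(L,W)$ is one of the following.
\[\begin{array}[t]{|c|c|c|c|}
\hline
\multicolumn{4}{|c|}{\textrm{Real type}}\\
\hline
L & W & n & b(L)\\
\hline
\Gt & \CC^7 & 7 & 16\\
\Spin7 & \mathrm{spin} & 8 & 24\\
\Spin9 & \mathrm{spin} & 16 & 40\\
\SU8 & \Lambda^4\CC^8 & 70 & 70\\
\Spin{16} & \textup{half-spin} & 128 & 128\\
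\hline
\end{array}
\quad
\begin{array}[t]{|c|c|c|c|}
\hline
\multicolumn{4}{|c|}{\textrm{Quaternionic type}}\\
\hline
L & W & n & b(L)\\
\hline
\SP1 & S^3\CC^2 & 4 & 4\\
\SP3 & \Lambda^3_0\CC^6 & 14 & 24\\
\SU6 & \Lambda^3\CC^6 & 20 & 40\\
\Spin{11} & \mathrm{spin} & 32 & 60\\
\Spin{12} & \textup{half-spin} & 32 & 72\\
\E7 & \CC^{56} & 56 & 140\\
\Spin{13} & \mathrm{spin} & 64 & 84\\
\hline
\end{array}\]
In particular, $b(L)\leq3n$ in all cases.
\end{lem}

\Pf Let $\lambda$ be the highest weight and $r=\rk L$. We number the
fundamental weights $\omega_i$ as in~\cite{Bo}. In the first two steps
we assume that $r\geq2$.

\emph{Step 1: $\lambda$ is fundamental.} Otherwise $\lambda$ is the
sum of the highest weights of nontrivial irreducible modules $W'$ and
$W''$. By the Borel--Weil theorem, the three modules are spaces of
sections of line bundles on the flag manifold $X$ of $L$, and $W$ is
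spanned by the products $st$ of weight vectors $s\in W'$, $t\in W''$.
For a simple root $\alpha$, there are weight vectors $s_1,s_2\in W'$
and $t_1,t_2\in W''$ such that $s_2/s_1$ and $t_2/t_1$ have weight
$\alpha$, because root vectors act nontrivially on both modules. For
any such choice, $s_2t_1$ and $s_1t_2$ are nonzero vectors of the same
weight in $W$, hence proportional. So all these quotients are constant
multiples of one rational function $f_\alpha$ on $X$. In $W'$ and
$W''$, each weight is joined to the highest one by a chain of weights
whose steps are simple roots. Therefore the quotient of any two
products $st$ is, up to a constant, a Laurent monomial in the $r$
functions $f_\alpha$, and the image of $X$ in $\mathbf P(W^*)$ has
complex dimension at most~$r$.

This image is the highest weight orbit, whose dimension is the number
of positive roots not orthogonal to $\lambda$. Let $\alpha_i$ be a
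simple root among them. The sums of the simple roots along the paths
that start at $\alpha_i$ in the Dynkin diagram are already $r$ such
roots, so there are no others. Thus $\lambda$ is a multiple of
$\omega_i$, and the highest root is one of these sums. This forces the
diagram to be $\A r$ with $\alpha_i$ at one end, contradicting
self-duality.

\emph{Step 2: $\lambda=\omega_i$ is minuscule, or is $\omega_1$ of
$\B r$, $\omega_1$ of $\Gt$ or $\omega_3$ of $\Ct3$.} For a connected
subdiagram containing $\alpha_i$, the highest weight vector generates
the corresponding fundamental module of the associated subalgebra. The
zero weight space of that module lies in one weight space of $W$. So
the module is none of the following, in which zero has multiplicity at
least two: an adjoint module of rank at least two, $\omega_2$ of
$\Ct m$ with $m\geq3$, $\omega_4$ of $\Ct4$, and $\omega_4$ of $\F$.

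In type $\A r$ all nodes are minuscule. In the other types, a node
that is not an end is the second node of a subdiagram $\B m$ or
$\Ct m$ with $m\geq3$, or $\D m$ with $m\geq4$, and so is excluded.
Among the end nodes we exclude $\omega_r$ of $\Ct r$ for $r\geq4$ and
$\omega_4$ of $\F$, and, by means of adjoint modules, $\omega_2$ of
$\E6$, $\E7$, $\E8$, $\Gt$, $\omega_1$ of $\E7$, $\E8$, $\F$, and
$\omega_8$ of $\E8$. The remaining end nodes are as claimed.

\emph{Step 3.} We now go through the minuscule weights (\cite{Bo},
Ch.~VIII, \S7, no.~3), keep the self-dual ones, add the other three
cases of Step~2 and the case $r=1$, and discard what is standard.
There remain the tabulated modules of $\Gt$, $\SP3$ and $\E7$, and
three series:
\begin{itemize}
\item $S^{n-1}\CC^2$ for $\SP1$, where $n\geq4$ and $b(L)=4$;
\item $\Lambda^m\CC^{2m}$ for $\SU{2m}$, where $m\geq3$,
$n=\binom{2m}m$ and $b(L)=4m^2+2m-2$;
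\item the (half-)spin module of $\Spin m$, where $m\geq7$, $m\neq8$,
$m\not\equiv2\bmod4$, $n=2^{\lfloor(m-1)/2\rfloor}$ and
$b(L)=\lfloor m^2/2\rfloor$.
\end{itemize}
The inequality $b(L)\geq n$ holds only for $n=4$ in the first series,
for $m=3,4$ in the second, and for $m=7,9,11,12,13,16$ in the third.
The types are given by the height criterion. \EPf

The last lemma is needed only for the ``if'' part of the theorem. Both
the statement and the argument are from~\cite{GP}.

\begin{lem}\label{lem:inner}
A representation that is orbit-equivalent to the isotropy
representation of a symmetric space $L/G$ has homogeneity rank
$\rk G-\rk L$.
\end{lem}

\Pf For a homogeneous space $K/H$ of a compact connected Lie group,
$\rk K-\rk H$ depends only on the homotopy type of $K/H$ (\cite{O},
p.~207). Applying this to a common principal orbit, we see that it
suffices to treat the isotropy representation $(G,V)$ itself. Write
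$\Ll=\Lg+V$, and let $\La$ be a maximal Abelian subspace of $V$, with
centralizer $\Lm$ in $\Lg$. The cohomogeneity is $\dim\La$ and the
principal isotropy algebra is $\Lm$. Since $\La$ and a maximal Abelian
subalgebra of $\Lm$ together span a maximal Abelian subalgebra of
$\Ll$, we have $\rk\Lm+\dim\La=\rk L$, as required. \EPf

\section{The classification}

Let $(G,V)$ be absolutely irreducible, with $G$ connected and
$\homrk GV=0$. The homogeneity rank depends only on the image of $G$,
which is semisimple by Schur's lemma. So we may write
\[ G=G_1\times\cdots\times G_k,\qquad
   V^c=W_1\otimes\cdots\otimes W_k, \]
where $W_i$ is a nontrivial self-dual irreducible module, of degree
$n_i$, of the simple group $G_i$. An even number of the factors are of
quaternionic type. By Lemma~\ref{lem:weights}, we have $k\geq1$ and the
weights of each $W_i$ have multiplicity one. Hence
Lemma~\ref{lem:list} applies to the nonstandard factors.

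We make one adjustment. Whenever two factors equal $(\SP1,\CC^2)$, we
merge them into one standard factor $(\SO4,\CC^4)$. From now on,
\emph{at most one $n_i$ equals~$2$}.

To each factor we attach a pair $(m_i,b_i)$. For a nonstandard factor
it is $(n_i,b(G_i))$. For a standard factor, we choose any $m_i$ with
$2\leq m_i\leq n_i$ and $m_i\equiv n_i\bmod2$, and put
\[ b_i=b(\SO{m_i})=\lfloor m_i^2/2\rfloor
   \quad\mbox{or}\quad
   b_i=b(\SP{m_i/2})=m_i(m_i+2)/2, \]
according to its type. For every such choice,
\begin{equation}\label{eq:main}
m_1\cdots m_k\leq b_1+\cdots+b_k.
\end{equation}
Indeed, let $S$ be the product of maximal tori of the subgroups
$\SO{n_i-m_i}$ or $\SP{(n_i-m_i)/2}$ of the standard factors. Then
$\dim V^S=m_1\cdots m_k$, and $Z/S$ is locally isomorphic to the group
obtained from $G$ by replacing each standard factor with $\SO{m_i}$ or
$\SP{m_i/2}$. So \eqref{eq:main} is Corollary~\ref{cor:bound}.

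All the symmetric spaces named below are of inner type and have
semisimple isotropy, so they are non-Hermitian. Their isotropy
representations can be found in~\cite{W}, section~8.11.

\subsection{The case of one factor}

If the factor is standard, then $G=\SO{n_1}$, and $n_1$ is even
because zero is not a weight. This is the isotropy representation of
the sphere $S^{n_1}$, with $n_1\geq4$.

Otherwise $n_1\leq b(G)$ by~\eqref{eq:main}, so the representation is
in the first table of Lemma~\ref{lem:list}. The entry $\Gt$ has a zero
weight. The entries $\Spin9$, $\SU8$ and $\Spin{16}$ are the isotropy
representations of $\F/\Spin9$, $\E7/\SU8$ and $\E8/\Spin{16}$.
Finally, $\Spin7$ is transitive on $S^7$, so it has the same orbits
as~$\SO8$.

\subsection{The case of two factors}\label{sec:two}

The two factors are of the same type.

\subsubsection{Both factors are standard}
We have the isotropy representation of $\SP{p+q}/\SP p\times\SP q$, or
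of $\SO{p+q}/\SO p\times\SO q$ with $p,q\geq3$. In the latter case
$pq$ is even, because zero is not a weight.

\subsubsection{Only $W_1$ is standard, and the type is real}
Taking $m_1=3$ or $4$ in~\eqref{eq:main} gives $b_2\geq3n_2-4$ or
$b_2\geq4n_2-8$. As $n_2\geq4$, we have $b_2\geq3n_2-4$ either way, and
Lemma~\ref{lem:list} leaves only $G_2=\Spin7$. For $m_1=5$ or $6$,
\eqref{eq:main} would now read $40\leq36$ or $48\leq42$. Hence $n_1=3$
or~$4$.

If $n_1=4$, we obtain the second row of the table in
Theorem~\ref{thm:main}. For $n_1=3$, recall that $S^7=\Spin7/\Gt$,
$S^6=\Gt/\SU3$ and $S^5=\SU3/\SU2$. Thus $\Spin7$ is transitive on
orthonormal triples in $\R^8$, and $\SO3\times\Spin7$ has the same
orbits in $\R^3\otimes\R^8$ as $\SO3\times\SO8$.

\subsubsection{Only $W_1$ is standard, and the type is quaternionic}
Taking $m_1=2$ gives $b_2\geq2n_2-4\geq n_2$. So $W_2$ is in the second
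table of Lemma~\ref{lem:list}, and $G_2\neq\Spin{13}$. If $n_1=2$,
then $G_2=\Spin{11}$ gives the third row in Theorem~\ref{thm:main},
and the other five entries give the isotropy representations of
\begin{gather*}
\Gt/\SO4,\qquad \F/\SP1\SP3,\qquad \E6/\SP1\SU6,\\
\E7/\SP1\Spin{12},\qquad \E8/\SP1\E7.
\end{gather*}
If $n_1\geq4$, then $m_1=4$ gives $4n_2\leq12+b_2\leq12+3n_2$. Hence
$n_2\leq12$ and $W_2=S^3\CC^2$, which is the first row in
Theorem~\ref{thm:main}.

\subsubsection{Neither factor is standard}
Let $4\leq n_1\leq n_2$. From $n_1n_2\leq b_1+b_2\leq6n_2$ we get
$n_1\leq6$, and then $b_1\leq n_1$ by Lemma~\ref{lem:list}. Now
$n_1n_2\leq n_1+3n_2$ forces $n_1=n_2=4$, and~\eqref{eq:main} gives
$16\leq8$. So this case does not occur.

\subsection{The case of three or more factors}

Choose $m_i\in\{3,4\}$ for each standard factor of degree at least
three. The pairs attached to the standard factors are then among
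$(2,4)$, $(3,4)$, $(4,8)$ and $(4,12)$, and the first occurs at most
once. Thus $b_i\leq3m_i$ for every factor, and $b_i=4$ if $m_i\leq3$.
Order the factors so that $m_1\leq\cdots\leq m_k$. By~\eqref{eq:main},
\[ 2\cdot3^{k-2}\leq m_1\cdots m_{k-1}\leq3k. \]
Hence $k=3$ and $m_1\leq3$, so that $m_1m_2m_3\leq4+6m_3<8m_3$. This
leaves $(m_1,m_2)=(2,3)$. But then $6m_3\leq8+3m_3$, which is false
for $m_3\geq3$. So this case does not occur either, and the ``only
if'' part of Theorem~\ref{thm:main} is proved.

\subsection{The examples}

By Lemma~\ref{lem:inner}, it remains to check that the three tabulated
representations satisfy $b(G)-b(G_\princ)=\dim V$. Their cohomogeneity
is then $\rk G-\rk G_\princ$. The principal isotropy algebras are
given in~\cite{GP}. We compute them again, using in the last case the
same slice as there.

\subsubsection{$G=\SP1\times\SP n$}
Here $V$ is the space of $\HH$-linear maps $x\colon\HH^2\to\HH^n$, with
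$\HH^2=S^3\CC^2$. The projection of $G_x$ to $\SP1$ fixes the
quaternionic Hermitian form $x^*x$, and every positive definite form
arises in this way. The space of these forms is a real form of
$\Lambda^2(S^3\CC^2)=\CC\oplus S^4\CC^2$, so $\SP1$ acts on it as
$\SO3$ acts on real symmetric $3\times3$ matrices, with finite generic
isotropy. A generic $x$ is also injective, so the identity component
of $G_x$ is $\SP{n-2}$. Therefore
\[ b(G)-b(G_\princ)=4+2n(n+1)-2(n-2)(n-1)=8n, \]
and the cohomogeneity is three.

\subsubsection{$G=\SO4\times\Spin7$}
By section~\ref{sec:two}, the stabilizer in $\Spin7$ of an orthonormal
triple $v_1,v_2,v_3$ is $\SU2$, and it acts on the orthogonal
complement as on $\R\oplus\CC^2$. Take a unit vector $v_4$ in this
$\CC^2$, and put $x=\sum_{j=1}^4j\,e_j\otimes v_j$. The singular values
of $x$ are distinct, so the identity component of $G_x$ fixes all the
$e_j$ and $v_j$, and is trivial. Hence $G_\princ$ is finite,
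$b(G)=8+24=\dim V$, and the cohomogeneity is five.

\subsubsection{$G=\SP1\times\Spin{11}$}
Identify $V$ with the real space underlying the spin module
$\Lambda\CC^5=\Lambda^0\oplus\cdots\oplus\Lambda^5$, and let
$x=1\in\Lambda^0$. In the decomposition
$\mathfrak{so}(11)=\mathfrak u(5)\oplus\CC^5\oplus\Lambda^2\CC^5$, an
element $Y\in\mathfrak u(5)$ acts by its natural action minus
$\frac12\tr Y$, and the other two summands map $x$ onto $\Lambda^1$
and $\Lambda^2$. The algebra $\mathfrak{sp}(1)$ is spanned by $i$, $J$
and $iJ$, where the quaternionic structure $J$ changes the sign of the
weights and so maps $\Lambda^0$ onto $\Lambda^5$. It follows that
\[ \Lg\cdot x=i\R\oplus\Lambda^1\oplus\Lambda^2\oplus\Lambda^5, \]
and that $\Lg_x\cong\mathfrak u(5)$ acts in the natural way on the
normal space $\R x\oplus\Lambda^3\oplus\Lambda^4$.

Put $y=e_5\wedge(e_1\wedge e_2+2e_3\wedge e_4)$ and $z=z_1+z_3+z_5$,
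where $z_j\in\Lambda^4$ is the product of the basis vectors other than
$e_j$. Suppose that $Y\in\mathfrak u(5)$ annihilates $y$ and $z$. It
preserves the Hermitian form $v\mapsto|\iota_vy|^2$, whose eigenvalues
are $1,1,4,4,5$. So
$Y=(A,B,t)\in\mathfrak u(2)\oplus\mathfrak u(2)\oplus\mathfrak u(1)$,
and $Yy=0$ means that $\tr A=\tr B=-t$. Being block diagonal, $Y$
annihilates $z_1$, $z_3$ and $z_5$ separately. From $Yz_5=-2tz_5$ we
get $t=0$. Then $A$ and $B$ lie in $\mathfrak{su}(2)$, and each
annihilates a nonzero vector of $(\CC^2)^*$, so $Y=0$. Hence
$G_\princ$ is finite, $b(G)=4+60=\dim V$, and the cohomogeneity is six.

\medskip

Theorem~\ref{thm:main} is now proved.

\end{document}
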